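\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\overline{\mathcal A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title[Borel's theorem with constants]{Borel's theorem for word maps\\ with arbitrary constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conjugacy classes met by a word map with arbitrary constants on a linear algebraic group. If the content of the word is neither trivial nor a proper power, and $n$ is large in terms of the length, then the values on $\SL_n$ meet a Zariski dense set of classes. For groups of type $A_1$, $D_{2m}$, $E_7$ and $E_8$ this holds for all non-singular words of any length. We also show that the image of any non-singular word on $\SL_n$ has dimension at least $\lfloor n^2/2\rfloor$. All results hold in every characteristic.
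\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a group and let $\F_r$ be free on $x_1,\dots,x_r$. A \emph{word with constants} $w\in G\ast\F_r$ defines a map $G^r\to G$ by substitution. Its \emph{length} is the number of occurrences of variables. Deleting the constants leaves the \emph{content} $\varepsilon(w)\in\F_r$, and $w$ is \emph{non-singular} if $\varepsilon(w)\neq1$.

Let now $G$ be a simple algebraic group, and let $\pi\colon G\to T/W$ be its quotient by conjugation. For $\SL_n$, this map takes the characteristic polynomial. Borel \cite{Bo} proved that every non-trivial word without constants is dominant on $G$. As the image is then invariant under conjugation, this amounts to the dominance of $\pi\circ w$. Gordeev--Kunyavskii--Plotkin \cite{GKP} deduced dominance for non-singular words with \emph{generic} constants, by specializing the constants to $1$. Their argument gives no information on a given tuple of constants, for instance one which generates a finite group.

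\begin{question}\label{q}
For which $G$ and which non-singular $w\in G\ast\F_r$ is $\pi\circ w$ dominant, with no assumption on the constants?
\end{question}

Much less has been known in this generality. On unitary groups, topological methods apply when the content has a non-zero exponent sum \cite{GR}, and for suitable $n$ when it lies in $\F_2$ but outside $[\F_2,[\F_2,\F_2]]$, see \cite{KT}. Bradford--Schneider--Thom \cite[Theorem~2]{BST} bound the dimension of $w(\SL_n(\mathbb C)^r)$ from below by $\lfloor(k-1)/l\rfloor\, n$. Here $l\geq 2$ is the length and $k$ is the least projective rank of a critical constant, so the bound is void for long words and for small constants. Alekseev--Schneider \cite{AS} obtain the bound $2(n-1)$, which is sharp if singular words are allowed.

Our main result, Theorem~\ref{thm:main}, answers Question~\ref{q} positively for $\SL_n$ when $n$ is large in terms of the length of $w$ and the content is not a proper power. The constants may be any elements of $\GL_n$.

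In Section~\ref{sec:all} we treat words of arbitrary length. Theorem~\ref{thm:all} gives a positive answer for every non-singular word in the types $A_1$, $D_{2m}$, $E_7$ and $E_8$. It also shows that $\dim w(\SL_n^r)\geq\lfloor n^2/2\rfloor$ for all non-singular $w$ and all $n$. Under a condition on the two ends of $w$, the codimension is less than $n/2$. Section~\ref{sec:cons} contains consequences for the diameter of the image, for groups over large finite fields, and for products of words.

We do not settle Question~\ref{q} completely. For $\SL_n$ with $n\geq3$, if the word is long compared with $n$ or its content is a proper power, we only prove that $\pi\circ w$ has image of dimension at least $\lfloor n/2\rfloor$. Theorem~\ref{thm:main} concerns $\pi\circ w$ and not $w$ itself, and its proof gives no explicit bound on $n$.

Borel's proof passes to subgroups and to division algebras, and arbitrary constants rule out both steps. For Theorem~\ref{thm:main} we instead prescribe the variables on a subspace of bounded dimension. We do this so that a rank one change of a variable affects the spectrum through only one of its occurrences. The spectrum can then be moved as in the pole placement theorem of control theory \cite{Wo}. Building trajectories vector by vector is the method of \cite[Theorem~1]{BST}, see also \cite{EPS}. Lemma~\ref{lem:dich} adapts the stackings of Louder--Wilton \cite{LW} to vectors and constants. The proof of Theorem~\ref{thm:all} repeats the degeneration behind the work of Golubchik--Mikhalev, Tomanov and Gordeev on mixed identities \cite{GM,To,Go} along Kostant's cascade of roots \cite{Ko}.

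\section{Basic notions}\label{sec:basics}

Throughout, $K$ is an algebraically closed field. Except in Section~\ref{sec:all}, operators act on a vector space $V$ from the right, and we write $m.g$ for the image of $m$. For a linear form $\beta$ and a vector $\eta$, the operator $\beta\otimes\eta$ sends $m$ to $\beta(m)\eta$. The \emph{projective rank} of $c\in\GL(V)$ is $\min_{\lambda\in K}\rk(c-\lambda)$.

A \emph{letter} is one of the $x_k^{\pm1}$. Up to conjugation, a non-singular word is a \emph{cyclic word}
\[
v=y_1c_1y_2c_2\cdots y_lc_l
\]
with letters $y_j$ and constants $c_j$, whose indices are read modulo $l$. The $j$th \emph{junction} is the place between $y_j$ and $y_{j+1}$. This junction and its constant $c_j$ are \emph{critical} if $y_{j+1}=y_j^{-1}$. As in \cite{BST}, a word is \emph{cyclically strong} if none of its $l$ junctions is critical. Put $u=\varepsilon(v)$. Define $\gamma_s\in\F_r$ for $s\in\Z$ by $\gamma_0=1$ and $\gamma_s=\gamma_{s-1}y_s$, so that $\gamma_{s+l}=u\gamma_s$.

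We call $u$ \emph{root-free} if it is neither trivial nor a proper power. In this case $\langle u\rangle$ is malnormal in $\F_r$, and $u$ is not conjugate to $u^{-1}$. Hence any $l$ consecutive letters of a power $v^{\pm q}$ determine the sign and the junction at which they start. Moreover, the coset space $\langle u\rangle\backslash\F_r$ has a linear order invariant under $\F_r$, see \cite{ADS}.

An \emph{edge} for $x_k$ is a pair in $V\times V$, consisting of a \emph{source} and a \emph{target}. A \emph{partial action} $Z$ consists of subspaces $Z_1,\dots,Z_r\leq V\times V$, each the graph of an injective linear map defined on a subspace of $V$. Applying a word to a vector letter by letter produces one edge for each letter, where $x_k^{-1}$ leads from the target to the source. These edges form the \emph{trajectory} of the vector. It \emph{lies in} $Z$ if each edge belongs to the relevant $Z_k$. Linear independence of edges modulo $Z$ is also understood variable by variable.

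If $V=K^n$ and all $\dim Z_k<n$, we write $X(Z)\subseteq\SL_n(K)^r$ for the set of tuples extending $Z$. This is a smooth irreducible variety of dimension $\sum_k(n(n-\dim Z_k)-1)$.

\section{The spectrum of a word in large rank}\label{sec:main}

We come to the main result.

\begin{theorem}\label{thm:main}
For every $l$ there is $n_0(l)$ with the following property. Let $K$ be algebraically closed and let $n\geq n_0(l)$. Let $w\in\GL_n(K)\ast\F_r$ have length at most $l$ and root-free content. Then the characteristic polynomials of the matrices $w(x)$, for $x\in\SL_n(K)^r$, are Zariski dense among the monic polynomials of degree $n$ with constant term $(-1)^n\det w(1,\dots,1)$.
\end{theorem}

The proof takes up this section. We first study generic points of $X(Z)$. Then we construct a suitable $Z$ in an infinite-dimensional limit, and finally we compute a differential.

\subsection{Generic extensions of a partial action}

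\begin{lemma}\label{lem:dich}
For all $l$ and $z$ there is $\rho$ such that the following holds for $V=K^n$ with $n\geq\rho$. Let $v$ be a cyclic word of length $l$ with root-free content, whose critical constants have projective rank at least $\rho$. Let $Z$ be a partial action and $J\leq V$ a subspace, both of dimension at most $z$. Then for generic $x\in X(Z)$, whenever
\[
m.v(x)-\lambda m\in J\qquad\text{with }m\in V,\ \lambda\in K^\times,
\]
the trajectory of $m$ either lies in $Z$ or has all its edges linearly independent modulo $Z$.
\end{lemma}

\begin{proof}
We order the junctions $j$ by their cosets $\langle u\rangle\gamma_j$, using the invariant order. Two junctions with the same coset have representatives $s,s'\in\Z$ with $\gamma_s=\gamma_{s'}$, unique up to a common shift. We compare these as integers.

Each occurrence of a variable has its source at one junction and its target at an adjacent one. We order the occurrences of $x_k$ by the coset of the source. In case of a tie, we compare representatives which traverse the same edge of the Cayley tree. By invariance, if one occurrence precedes another, then its source junction precedes that of the other, and the same holds for the targets. There is one exception. At a critical junction $j$ the occurrences $j$ and $j+1$ share a source or a target, and then $j$ precedes $j+1$.

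Call an edge of the trajectory \emph{new} if it is not in the span of $Z$ and the preceding edges. Let $\nu$ be the number of new edges. If $\nu=0$ or $\nu=l$ we are done, so we bound the dimension of the set of $x$ for which $0<\nu<l$ occurs.

Let $m_j$ be the vector reached after $y_j$. For $j<l$ the vector entering $y_{j+1}$ is $m_j.c_j$. The vector entering $y_1$ is $\lambda^{-1}(m_l.c_l-f)$ with $f\in J$. Fix the set of new edges. Fix also $\lambda$, $f$ and the coefficients which express the other edges through $Z$ and preceding edges. These are at most $C=C(l,z)$ scalars. Now choose the $m_j$ in the order of the junctions.
\begin{itemize}
\item If edge $j$ is not new, then $m_j$ is determined by the earlier choices.
\item If edge $j$ is new and edge $j+1$ is not, then either $m_j$ is determined, or $c_j$ is critical and $m_j.(c_j-\alpha)$ is determined for a fixed scalar $\alpha$. So $m_j$ varies in dimension at most $n-\rho$.
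\item If both edges are new, then $m_j$ varies in dimension at most $n$.
\end{itemize}
The second case occurs at least once, so the $m_j$ depend on at most $\nu n-\rho$ parameters. Prescribing $\nu$ edges which are independent modulo $Z$ has codimension $\nu n$ in $X(Z)$. The $x$ in question therefore form a set of codimension at least $\rho-C$. This is positive for large $\rho$.
\end{proof}

\begin{lemma}\label{lem:cyc}
In the setting of Lemma~\ref{lem:dich}, with $\rho$ large enough, let $J=I\oplus Ke$. Assume that the trajectories of the vectors of $I$ lie in $Z$, and that $I.v=I$. Assume also:
\begin{itemize}
\item[$(\ast)$] if the trajectory of $m$ lies in $Z$ and $m.v-\lambda m\in J$ for some $\lambda\neq0$, then $m\in I$.
\end{itemize}
Then $e$ is a cyclic vector for $v(x)$ on $V/I$, for generic $x\in X(Z)$.
\end{lemma}

\begin{proof}
Suppose that $W=I+\sum_je.v(x)^j$ is a proper subspace for generic $x$, and put $d=\dim W/I$. On a dense open set we have $e.P(v)\in I$, where $P$ is monic of degree $d$ and its coefficients are regular in $x$.

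Fix a generic $x$. Choose a linear form $f\neq0$ vanishing on $W$ and $\lambda\neq0$ with $f(a.v)=\lambda f(a)$ for all $a\in V$. Put
\[
Q(X)=\frac{P(X)-P(\lambda)}{X-\lambda},\qquad m=e.Q(v).
\]
Then $m\notin I$ and $m.v-\lambda m\in J$. Differentiate $e.P(v)\in I$ along a tangent vector of $X(Z)$ and apply $f$. The derivatives of the coefficients of $P$ contribute vectors in $W$, so we obtain $f(m.\delta v)=0$.

By $(\ast)$ and Lemma~\ref{lem:dich}, the edges of the trajectory of $m$ are independent modulo $Z$. We may assume $y_1=x_1$. Choose a linear form $\beta$ with $\beta(m)=1$ which vanishes on the domain of $Z_1$ and on the sources of the other $x_1$-edges of the trajectory. For $\eta\in\ker\beta$, the tangent vector $\delta x_1=(\beta\otimes\eta)x_1$ gives $m.\delta v=\eta.v$. Hence $f$ vanishes on $\ker\beta$. As $n$ is large, there are two non-proportional choices of $\beta$. Thus $f=0$, a contradiction.
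\end{proof}

\subsection{Passing to the limit}

Suppose that Theorem~\ref{thm:main} fails. Then there is a sequence of counterexamples with $n\to\infty$, and we may assume that they all have the same letters. Until the end of Section~\ref{sec:model}, let $K$, $V$ and $w$ be the ultraproducts of the fields, spaces and words along a non-principal ultrafilter.

Let $\Gamma\leq\GL(V)$ be generated by the constants of $w$, and let $\Gamma_0$ be its normal subgroup of elements of finite projective rank. Cyclically reduce the image of $w$ in $(\Gamma/\Gamma_0)\ast\F_r$. After a conjugation, and after moving scalars, we obtain
\begin{equation}\label{eq:split}
w=v\kappa,\qquad \kappa=\prod_ih_i^{-1}\sigma_ih_i .
\end{equation}
Here $v=y_1c_1\cdots y_lc_l$ has root-free content $u$, and its critical constants have infinite projective rank. From now on $l$ is the length of $v$. The $h_i$ are finitely many words with constants, and each $\sigma_i$ is a constant for which $S_i=V.(\sigma_i-1)$ has finite dimension. The operator $\kappa-1$ has its image in
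\[
E=\sum_iS_i.h_i .
\]

We may assume $y_1=x_1$. Let $O$ be the set of $j\in\{1,\dots,l\}$ with $y_j=x_1^{\pm1}$, and let $\sgn(j)$ be the exponent. For $j\in O$, let $P_j$ be the initial segment of $v$ leading to the source of this occurrence. It ends just before $y_j$ if $\sgn(j)=1$, and just after $y_j$ otherwise. In particular $P_1=1$.

Let $\A$ be the algebra spanned by $\Gamma$ and let $\mathfrak f$ be its ideal of operators of finite rank. Put $\bA=\A/\mathfrak f$ and $S=\sum_{a\in\mathfrak f}V.a$. These spaces have countable dimension. The critical constants of $v$ are not scalar in $\bA$.

We use a lemma of Amitsur \cite[Lemma~1]{Am}: if no non-trivial linear combination of the linear maps $a_1,\dots,a_s$ has finite rank, then for every finite-dimensional subspace there is a vector $g$ with $g.a_1,\dots,g.a_s$ independent modulo that subspace. We may restrict the $a_i$ to the common kernel of finitely many elements of $\mathfrak f$. Since the ultraproduct is countably saturated, it follows that $V$ contains an $\A$-submodule
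\[
S\oplus\bigoplus_{g}g.\A,\qquad g.\A\cong\bA,
\]
with countably infinitely many generators $g$. We call its displayed summands \emph{cells}. The constants preserve each cell, and the $\sigma_i$ act trivially on all cells except $S$.

\subsection{Free extensions}

Fix a basis $B$ of $\bA$ containing $1$. Let $C$ be a sum of cells which leaves infinitely many cells unused, and let $Z$ be a partial action on $C$. We extend $Z$ as follows.

For each letter $y$, choose a basis of a complement to the domain of $y$ in $C$. On a cell $e.\A$ not met by $Z$, we always use the basis $e.B$. For each of these basis vectors $b$, take an unused cell $g.\A$ and put $b.y=g$. We say that this cell has \emph{depth} $1$ and is \emph{attached by} $y$. If $g.\A$ is attached by $y$, then for each letter $y'$ and each $b\in B$ with $(y',b)\neq(y^{-1},1)$, we take another unused cell $g'.\A$ and put $(g.b).y'=g'$. Its depth is larger by one. Repeating this, we get an action of $\F_r$ on a sum of cells, which we call a \emph{free extension} of $Z$.

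\begin{lemma}\label{lem:free}
The following hold in a free extension.
\begin{enumerate}[(i)]
\item If $m$ and $m.v^t$ lie in $C$, where $t\geq1$, then the trajectory of $m$ under $v^t$ lies in $Z$. If $m.v-\lambda m\in C$ with $\lambda\neq0$, then the trajectory of $m$ under $v$ lies in $Z$.
\item Let $e.\A$ be a cell of $C$ not met by $Z$. Then the vectors $e.P_j^{-1}v^q$, for $j\in O$ and $q\in\Z$, are linearly independent. So are $e$ and the vectors $e.P_j^{-1}v^qP_j$, for $j\in O$ and $q\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the trajectory has a non-zero component in a cell outside $C$. Choose such a cell $g.\A$ of maximal depth, attached by $y$ say. The component occurs at a junction between two letters of the trajectory. In the second case we read the trajectory cyclically, which is possible since $m.v$ and $\lambda m$ agree outside $C$. No deeper cell is met. Hence the two letters are $y$ and $y^{-1}$, and the components before and after the constant are both multiples of $g$. So a critical constant is scalar in $\bA$, which is false. The trajectory therefore stays in $C$, and this forces its edges to lie in $Z$.

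(ii) Let $h$ be a segment with $s$ letters of a power of $v$, and let $0\neq m\in e.\A$. Since critical constants are not scalar, induction on $s$ shows that $m.h$ has a non-zero component of depth $s$. This component lies in cells reached from $e.\A$ along the letters of $h$.

We apply a high power of $v$ to the first family. Then all vectors in question, except $e$, have the form $e.h$ with $s\geq l$. In a non-trivial linear relation, consider the terms with $s$ maximal. Two of them can have the same letters only if they start at the same junction in the same direction. That junction then has the form $x_1^{-1}cx_1$, one of the two words starts with a letter, and the other starts with $c^{\pm1}$. The latter has a deepest component below some $e.b$ with $b\neq1$, which no other term reaches. In every case some deepest component cannot cancel.
\end{proof}

\subsection{A model}\label{sec:model}

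Given an action of $\F_r$ on a sum of cells, call a vector $\eta$ \emph{remote} if $\eta.h(\sigma_i-1)=0$ for all $i$ and all terminal segments $h$ of $h_i^{-1}$. Let $U_0$ be the span of the sources of the $x_1$-edges in the trajectories of the $S_i$ under the $h_i$.

\begin{proposition}\label{prop:model}
There are an action of $\F_r$ on a sum of cells $M\supseteq S$, remote vectors $e_1,e_2,e_3$, finite-dimensional subspaces $I\leq U\leq M$, and integers $t,a\geq1$, with the following properties.
\begin{enumerate}[(a)]
\item We have $I.v=I$, $e_1\notin I$ and $e_2=e_1.v^t$. The space $I$ contains $E$ and the vectors $e_1.P_j^{-1}$ and $e_2.P_j^{-1}$ for $j\in O\setminus\{1\}$.
\item If $m\in M$ and $m.v-\lambda m\in I+Ke_1$ with $\lambda\neq0$, then $m\in I$.
\item The space $U$ contains $U_0$, $e_1$, $e_2$ and all $I.P_j$. If $z$ and $z.v^t$ lie in $U$, then $z\in I+\sum_{|q|\leq a}Ke_1.v^q$.
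\item The vectors $e_3$ and $e_3.P_j^{-1}v^qP_j$, for $j\in O$ and $q\neq0$, are independent modulo $U$.
\item Either $I=0$, or $w$ cyclically permutes a basis $b_0,\dots,b_{d-1}$ of $I$. In that case, each $b_p$ with $p\leq d/2$ is remote, and it is not in the span of $U_0$, the other basis vectors and the $I.P_j$ with $j\neq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Three trees.} Start with a free extension of the zero partial action on three cells $S$, $e_1.\A$ and $e_2.\A$, using a basis of each cell. Give these cells the degree $1\in\F_r$. A cell attached by $y$ to a cell of degree $g$ gets the degree $gy$. Then every word multiplies degrees by its content. The space $E$ is graded, and $\kappa$ preserves degrees. Fix $R$ larger than the lengths of all $h_i$. Then $\kappa$ acts trivially in all degrees of length at least $R$, and on the trees of $e_1$ and $e_2$.

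Let $L$ be the smallest subspace invariant under $v^{\pm1}$ which contains $E$ and all $e_1.P_j^{-1}$ and $e_2.P_j^{-1}$. It is graded, and it is invariant under $w^{\pm1}$ because it contains $E$. Since $w$ multiplies degrees by $u\neq1$, the space $L$ is a free $K[w^{\pm1}]$-module with a finite homogeneous basis. By Lemma~\ref{lem:free}(ii), we can choose this basis to consist of the $e_1.P_j^{-1}$, the $e_2.P_j^{-1}$ and some vectors in the tree of $S$. Let $f_1,\dots,f_k$ be the basis vectors other than $e_1$ and $e_2$.

\emph{Step 2: Cutting.} Let $f$ be a basis vector of degree $g$. Call the union of the $v$-trajectories of the vectors $f.w^q$, $q\in\Z$, the \emph{line} of $f$. Its degrees follow the path $(g\gamma_s)_{s\in\Z}$, which stays close to the axis of $gug^{-1}$ in the Cayley tree. Distinct cosets $g\langle u\rangle$ give distinct axes, and these overlap in bounded segments.

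For each coset that occurs, mark two edges of the Cayley tree on its axis, one far out in each direction. The \emph{exit} of $f$ is the vector on its line just before the first crossing of the forward mark. Its \emph{entrance} is the vector just after the last crossing of the backward mark. Let $Z^0$ be the partial action spanned by
\begin{itemize}
\item the edges of all lines between entrance and exit,
\item the trajectories of the $S_i$ under the $h_i$, and
\item the trajectories under $\kappa$ of those $f.w^qv$ whose degree has length less than $R$.
\end{itemize}
If the marks are far enough out, no edge of $Z^0$ lies over a marked edge. The exits belonging to one coset are linearly independent, and so are the entrances. We may therefore redefine the next letter on the exits, and the inverse of the previous letter on the entrances. We keep only $Z^0$ and discard the rest of the action.

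\emph{Step 3: Arcs.} Let $b$ be an exit with next letter $y_j$, and let $b'$ be an entrance with previous letter $y_{j'}$. We may increase $j'$ by any multiple of $l$. An \emph{arc} from $b$ to $b'$ consists of unused cells $g_p.\A$, for $j\leq p<j'$, and the edges given by
\[
b.y_j=g_j,\qquad g_{p-1}.c_{p-1}y_p=g_p,\qquad g_{j'-1}.c_{j'-1}y_{j'}=b'.
\]
These are consistent, since $g_p$ and $g_p.c_p$ are independent whenever $c_p$ is critical.

Join the exit of each $f_i$ to the entrance of $f_{i+1}$, with indices modulo $k$. Join the exit of $e_1$ to the entrance of $e_2$. Attach one-sided infinite arcs to the entrance of $e_1$ and to the exit of $e_2$. All finite arcs are taken long, as specified in Step~5. If $k>0$, we make one of the arcs between the $f_i$ much longer than the rest of their cycle.

Call the resulting partial action the \emph{core}. Let $C$ be the sum of $S$, the cells met by the core, and one further cell $e_3.\A$. A cell of $C$ which has degree $g$ in the tree of $S$ gets the \emph{height} $\min(|g|,R)$, and all other cells of $C$ get height $R$. Let $M$ be a free extension of the core, formed with bases that are homogeneous for the height. New cells inherit the height of the vector they are attached to. A letter changes heights by at most one. Hence vectors of height $R$ are remote, and $\kappa$ fixes them.

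It follows that the $w$-orbit of $f_1$ is finite and runs through all the $f_i$. Its members are linearly independent. Let $I$ be their span, with $I=0$ if $k=0$. Then $E\leq I$, so $I$ is invariant under $\kappa$ and $v$. We have $e_2=e_1.v^t$ for some $t$, and the sum
\[
N=I\oplus\bigoplus_{q\in\Z}Ke_1.v^q
\]
is direct. All $v$-trajectories of vectors in $N$ lie in the core. This proves (a).

For (e), number the orbit so that $b_0,\dots,b_{\lfloor d/2\rfloor}$ lie on the longest arc. Each of these vectors has the form $g.c_l$ in a cell $g.\A$ of its own. Among the other spanning vectors in (e), only $g$ can meet this cell. That happens only if $y_l=x_1^{-1}$, and then $c_l$ is critical. This proves (e).

\emph{Step 4: Trajectories inside an arc.} We claim that there is $D$, depending only on $v$, with the following property. Consider a trajectory under a power of $v$ which lies in the core. Suppose that its $s$th edge involves the $p$th edge of an arc, where $s$ is at distance at least $D$ from the ends of the trajectory and $p$ is at distance at least $D$ from the ends of the arc. Then $p\equiv s\pmod l$.

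Let $\Sigma$ be the set of points $(s,p)$ such that the vector reached after $y_s$ has a non-zero component in $g_p.\A$. Each arc edge occurring in the trajectory joins two points of $\Sigma$. It joins $(s-1,p-1)$ to $(s,p)$ if it is traversed forwards, and $(s-1,p)$ to $(s,p-1)$ if it is traversed backwards. At an interior point $(s,p)\in\Sigma$, comparing components before and after the constant $c_s$ gives
\[
(\alpha+\beta c_p)\,c_s=\alpha'+\beta'c_p\neq0\qquad\text{in }\bA .
\]
The coefficients $\alpha,\beta$ belong to the links to $(s-1,p-1)$ and $(s-1,p+1)$. The coefficients $\alpha',\beta'$ belong to the links to $(s+1,p-1)$ and $(s+1,p+1)$. If $\alpha=\alpha'=0$ or $\beta=\beta'=0$, then $c_s$ is both critical and scalar, which is impossible. So every interior point has a neighbor with smaller $s$, one with larger $s$, one with smaller $p$, and one with larger $p$.

The element $h=\gamma_p\gamma_s^{-1}$ is constant along links. If $h\notin\langle u\rangle$, then by malnormality at most $l^2$ points have this value of $h$. This is impossible for $D>l^2+1$, because we can keep passing to a neighbor with larger $s$. So $h\in\langle u\rangle$, and after shifting $p$ by a multiple of $l$ we may assume $h=1$. The points with $\gamma_p=\gamma_s$ lie in a strip $|p-s|\leq D_1$, where $D_1$ depends only on $v$.

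Let $\mu(s)$ be the largest $p$ with $(s,p)\in\Sigma$ and $\gamma_p=\gamma_s$. It changes by at most one at each step. The point $(s,\mu(s))$ has a neighbor with larger $p$. Hence $\mu(s-1)\leq\mu(s)$ implies $\mu(s+1)=\mu(s)+1$, and $\mu$ increases from then on. Since $\mu(s)-s$ is bounded, this happens after a bounded time. From that time on, $\mu(s)=s+\delta$ and $\gamma_{s+\delta}=\gamma_s$ for a fixed $\delta$. Once this holds for $l$ consecutive values of $s$, it holds for all $s$, and it gives $u^\delta=1$. Thus $\delta=0$. By symmetry, the smallest such $p$ also equals $s$. So all links in question are forward links with $p\equiv s$, which proves the claim.

\emph{Step 5: Long trajectories in the core.} Call an arc edge \emph{inner} if it has distance at least $D$ from the ends of its arc. Extend the grading of Step~1 along each arc, starting from either end. Let $\Phi\subset\F_r$ be the finite set of degrees of the cells of $C$ outside the arcs and of the arc cells within distance $D+1$ of an end. Choose a multiple $\tau$ of $l$ such that $\Phi\gamma_s^{-1}\gamma_{s+\tau}$ is disjoint from $\Phi$ for all $s$. Neither $\Phi$ nor $\tau$ depends on the lengths of the arcs. We require all arcs to be longer than $2(\tau+D+l+1)$.

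We claim that if the trajectory of $m$ under $v^t$ lies in the core, then $m\in N$. The trajectory has more than $\tau+2D+2$ edges. Let $s=D+1$. By Step~4, the inner part of its $s$th edge is the $s$th edge of the trajectory of a vector in $N$. Subtracting this vector from $m$, we may assume that the inner part vanishes. The vector reached at time $s$ is then supported in degrees from $\Phi$. During the next $\tau$ steps it cannot reach the middle of an arc, so it stays in a region where the core is graded. At time $s+\tau$ it is therefore supported outside $\Phi$, that is, on inner edges only. By Step~4 again, $m\in N$.

\emph{Step 6: Conclusion.} Let $m$ be as in (b). By Lemma~\ref{lem:free}(i), its trajectory under $v$ lies in the core. Since $m.v^q\in Km+N$ for all $q\geq0$, so does its trajectory under $v^t$. Hence $m\in N$. In $N/I\cong K[v^{\pm1}]$, no non-zero multiple of $v-\lambda$ is a scalar. Thus $m\in I$.

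Let $U\leq C$ be the span of $U_0$, $e_1$, $e_2$ and the $I.P_j$. If $z$ and $z.v^t$ lie in $U$, then $z\in N$ by Lemma~\ref{lem:free}(i) and Step~5. As $U\cap N$ has finite dimension, (c) holds for some $a$. Finally, $U$ does not meet the tree of $e_3$, so (d) follows from Lemma~\ref{lem:free}(ii).
\end{proof}

\subsection{Moving the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a finite-dimensional partial action $Z$ inside the action on $M$. Take it large enough to contain the trajectories which define $E$ and $U_0$, those needed to verify (a), (c), (e) and the remoteness of the listed vectors, and those in (d) with $|q|\leq a$. In particular, it contains the trajectories of $I$ under $v$ and $\kappa$, and those of $U$ under $v^t$. By (b), condition $(\ast)$ of Lemma~\ref{lem:cyc} holds for $Z$, $I$ and $e_1$.

All of these are first-order statements about finitely many vectors. By \L o\'s's theorem, they hold, together with \eqref{eq:split}, for almost all members of our sequence of counterexamples. The dimensions of $Z$ and $I$ are fixed, while $n$ and the projective ranks of the critical constants of $v$ tend to infinity. So we can fix a member to which Lemma~\ref{lem:cyc} applies. From now on $V=K^n$ again. Choose $x\in X(Z)$ such that $e_1$ is cyclic for $v(x)$ on $V/I$.

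Let $H\leq\SL(V)$ be the group of elements which fix $U_0$ pointwise and stabilize each of the subspaces $I.P_j(x)$. Replace $x_1$ by $gx_1$ with $g\in H$. This does not change $E$, and $v$ still preserves $I$. Since $E\leq I$, the operator $w$ preserves $I$ and acts on $V/I$ as $v$. Consider the morphism
\[
\Psi\colon H\to K^{\dim I}\times K^{n-\dim I}
\]
given by the characteristic polynomials of $w$ on $I$ and on $V/I$. We show that $d\Psi$ has rank at least $n-1$ at the identity. Multiplication of monic polynomials is a finite map, so this contradicts the choice of our counterexample.

At the identity, $w$ has a cyclic vector on $I$ and on $V/I$. A linear form annihilating the image of $d\Psi$ is therefore given by a pair $\psi\in K[w|_I]$ and $\varphi\in K[w|_{V/I}]$ such that
\begin{equation}\label{eq:coker}
\tr(\psi\,A|_I)+\tr(\varphi\,A|_{V/I})=0,\qquad A=\delta w\cdot w^{-1},
\end{equation}
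for all tangent vectors of $H$. The pair $(1,1)$ satisfies this, as the determinant is constant. We have to show that every solution is a multiple of it.

Consider a direction $\beta\otimes\eta$, where $\eta$ is remote and $\beta$ vanishes on $U_0$. Differentiating $h_i^{-1}(\sigma_i-1)h_i$ gives two terms. The first vanishes since $\eta$ is remote, and the second since $\beta(U_0)=0$. Hence $\delta\kappa=0$ and
\begin{equation}\label{eq:der}
A=\sum_{j\in O}\sgn(j)\,P_j(\beta\otimes\eta)P_j^{-1}.
\end{equation}
We use three kinds of such directions.

First let $\eta\in\{e_1,e_2\}$, and let $\beta$ be any form vanishing on $U$. The transvections $1+\zeta\,\beta\otimes\eta$, $\zeta\in K$, lie in $H$, and $A$ vanishes on $I$. By (a), all terms of \eqref{eq:der} with $j\neq1$ have their image in $I$. So \eqref{eq:coker} reads $\beta(\eta.\varphi)=0$, and we conclude that $e_1.\varphi$ and $e_2.\varphi$ lie in $U/I$. Let $z\in U$ represent $e_1.\varphi$. Then $z.v^t$ represents $e_2.\varphi$, so it lies in $U$. By (c), and since $e_1$ is cyclic, we get $\varphi=\sum_{|q|\leq a}\varphi_qv^q$ on $V/I$ with scalars $\varphi_q$.

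Next let $\eta=e_3$, and let $\beta$ be any form vanishing on $U+Ke_3$. Again $A$ vanishes on $I$, and \eqref{eq:coker} gives
\[
\sum_{j\in O}\sum_{|q|\leq a}\sgn(j)\,\varphi_q\;e_3.P_j^{-1}v^qP_j\ \in\ U+Ke_3 .
\]
By (d), $\varphi_q=0$ for $q\neq0$. Subtracting a multiple of $(1,1)$, we may assume $\varphi=0$.

Finally, let $I\neq0$ and $0\leq p,q\leq d/2$. By (e), there is a form $\beta$ with $\beta(b_p)=1$ which vanishes on $U_0$, on $e_3$, on the other basis vectors of $I$, and on the $I.P_j$ with $j\neq1$. If $p\neq q$, the direction $\beta\otimes b_q$ is tangent to $H$. If $p=q$, we use $\beta\otimes b_p-\beta'\otimes e_3$, where $\beta'(U)=0$ and $\beta'(e_3)=1$. This is tangent to a one-dimensional torus in $H$. In both cases $A|_I$ is the matrix unit which sends $b_p$ to $b_q$. So all entries of $\psi$ with both indices in $\{0,\dots,\lfloor d/2\rfloor\}$ vanish. By (e), $\psi$ is a circulant matrix, and these entries meet each of its cyclic diagonals. Hence $\psi=0$, and the proof is complete.
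\end{proof}

\section{Words of arbitrary length}\label{sec:all}

Let $G$ be a simply connected semisimple group over $K$ with $N(G)$ positive roots. Let $d(G)$ be the dimension of the $(-1)$-eigenspace of the longest element of the Weyl group. For simple $G$, this is the rank of $G$, except that
\[
d(\SL_n)=\lfloor n/2\rfloor,\qquad d(D_{2m+1})=2m,\qquad d(E_6)=4 .
\]
We call a word $w$ \emph{open-ended} if $y'\neq y^{-1}$ whenever $w=w_1yw_2=w_3y'w_4$ as written, with letters $y,y'$ and $\varepsilon(w_1)=\varepsilon(w_4)=1$. Cyclically strong words are open-ended. So is the product of two non-singular words in disjoint sets of variables. The property is preserved when we change constants or cancel a pair of adjacent letters.

\begin{theorem}\label{thm:all}
Let $G$ be as above and let $w\in G\ast\F_r$ be non-singular. Assume that $G$ is simply laced or that $w$ is cyclically strong. Then:
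\begin{enumerate}[(i)]
\item The image of $\pi\circ w$ has dimension at least $d(G)$.
\item We have $\dim w(G^r)\geq N(G)+d(G)$. If $w$ is open-ended, then $\dim w(G^r)\geq 2N(G)+d(G)$.
\end{enumerate}
In particular, if $d(G)$ is the rank of $G$, then $\pi\circ w$ is dominant, and $w$ itself is dominant if it is open-ended.
\end{theorem}

For $\SL_n$, the two bounds in (ii) are $\lfloor n^2/2\rfloor$ and $n^2-\lceil n/2\rceil$. Constants from $\GL_n$ may be used, since they can be rescaled.

Let $G$ be simple, with maximal torus $T$ and highest root $\theta$. Let $L$ be the centralizer of the coroot $\theta^\vee$ and let $L'$ be its derived group. Let $U^\pm$ be the unipotent radicals of the two associated parabolic subgroups $P^\pm=LU^\pm$, and let $\Omega=U^-LU^+$ be the big cell. Choose a representative $\dot s$ of the reflection in $\theta$ inside the root subgroup $\SL_2(\theta)$. It inverts $\theta^\vee$ and commutes with $L'$. The longest Weyl group element of $G$ is the product of this reflection with that of $L'$. Thus
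\[
d(G)=d(L')+1,\qquad N(G)=N(L')+\dim U^+ .
\]
The next lemma is essentially known, compare \cite{To,Go}.

\begin{lemma}\label{lem:cell}
If $G$ is simple and simply laced, and $c\in G$ is not central, then $\dot s c'\in\Omega$ and $c'\dot s^{-1}\in\Omega$ for a generic conjugate $c'$ of $c$.
\end{lemma}

\begin{proof}
Both conditions are open, so it suffices to satisfy each of them by some element in the closure of the class of $c$. We may assume that $c$ lies in the standard Borel subgroup. We claim that, after a conjugation, its projection to the Levi subgroup of some simple root $\alpha$ acts non-trivially on $\SL_2(\alpha)$.

This is clear if the $T$-component of $c$ is not central. Otherwise, let $\alpha$ be a root of minimal height occurring in the unipotent part of $c$. If $\alpha$ is not simple, we conjugate by a simple reflection which lowers its height. Such a reflection changes all heights by at most one, so the minimal height drops by one. Repeating this proves the claim.

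The projection lies in the closure of the class of $c$. All roots are conjugate, so this closure contains an element of $T\cdot\SL_2(\theta)$ which acts non-trivially on the projective line of $\SL_2(\theta)$. A conjugate which moves both $T$-fixed points of this line satisfies the two conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We argue by induction on the rank. All bounds are additive over direct factors, so we may assume that $G$ is simple. Write $w=c_0y_1c_1\cdots y_lc_l$, where $y_j=x_{k(j)}^{\epsilon_j}$. After cancellation, no critical constant among $c_1,\dots,c_{l-1}$ is central. For (i), we also reduce $w$ cyclically in this way.

Substitute $x_k=a_k\,\theta^\vee(t)\,z_k\,b_k$, with $a_k,b_k\in G$, $z_k\in L'$ and $t\in K^\times$. Then $x_k^{-1}=b_k^{-1}\dot s^{-1}\theta^\vee(t)z_k^{-1}\dot s a_k^{-1}$. Hence
\[
w(x)=p\;\theta^\vee(t)z_{k(1)}^{\epsilon_1}\,g_1\,\theta^\vee(t)z_{k(2)}^{\epsilon_2}\cdots g_{l-1}\,\theta^\vee(t)z_{k(l)}^{\epsilon_l}\;q,
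\]
where $p$, $q$ and the $g_j$ depend only on the constants and on the $a_k$ and $b_k$. At a critical junction, $g_j$ is $b_kc_jb_k^{-1}\dot s^{-1}$ or $\dot sa_k^{-1}c_ja_k$. At any other junction, it involves two different ones among the $a_k$ and $b_k$. By Lemma~\ref{lem:cell}, for generic $a_k,b_k$ all $g_j$ lie in $\Omega$. In case (i), so does $g_l=qp$. Let $m_j\in L$ be the $L$-component of $g_j$, and put
\[
w'(z)=z_{k(1)}^{\epsilon_1}m_1z_{k(2)}^{\epsilon_2}\cdots m_{l-1}z_{k(l)}^{\epsilon_l}.
\]
Up to a fixed central element of $L$, this is a word with constants in $L'$ which has the same letters as $w$. So the induction hypothesis applies to $w'$ and to $w'm_l$.

Let $\rho_i$ be the Weyl module of the fundamental weight $\omega_i$, and put $n_i=\langle\omega_i,\theta^\vee\rangle>0$. Let $\Pi_i$ be the projection onto the $\theta^\vee$-weight space of the top weight $n_i$. Then $t^{-n_i}\rho_i(\theta^\vee(t))\to\Pi_i$ as $t\to\infty$, and $\Pi_i\rho_i(g_j)\Pi_i=\Pi_i\rho_i(m_j)$. Therefore
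\begin{equation}\label{eq:lim}
\lim_{t\to\infty}t^{-ln_i}\rho_i(w(x))=\rho_i(p)\,\Pi_i\,\rho_i(w'(z))\,\rho_i(q).
\end{equation}

We use the following standard fact. Let $Y$ be a subvariety of an affine space whose coordinates have positive weights. The top homogeneous parts of the polynomials vanishing on $Y$ define a weighted cone $Y_\infty$ with $\dim Y_\infty=\dim Y$. This cone contains all limits of points of $Y$ rescaled as in \eqref{eq:lim}. In our situation, the weighted scaling amounts to multiplying $w'$ by an element of $\theta^\vee(K^\times)$.

For (i), the traces $\tr\rho_i$ are coordinates on $T/W$, see \cite{St}. Let $Y$ be the closure of the image of $\pi\circ w$. Taking traces in \eqref{eq:lim}, we see that $Y_\infty$ contains the points $(\tr\Pi_i\rho_i(m))_i$ for all $m\in\theta^\vee(K^\times)\,w'(L'^r)\,m_l$. These functions are the characters of $L$ with highest weights $\omega_i$. Together with the inverses of the one-dimensional ones among them, they generate the ring of regular class functions on $L$. Thus $\dim Y\geq1+d(L')=d(G)$.

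For (ii), embed $G$ by the $\rho_i$ and let $Y$ be the closure of $w(G^r)$. Then $Y_\infty$ contains the tuples $(\rho_i(p)\Pi_i\rho_i(m)\rho_i(q))_i$ with $m\in\theta^\vee(K^\times)\,w'(L'^r)$. The images and kernels of such a tuple determine the cosets $pP^+$ and $P^-q$. For fixed $p$ and $q$, the tuple determines $m$ up to finitely many choices. As the $a_k$ and $b_k$ vary, $pP^+$ ranges over a dense subset of $G/P^+$. If $w$ is open-ended, then $y_l\neq y_1^{-1}$, so $p$ and $q$ vary independently. Hence
\[
\dim Y\geq\dim U^++1+N(L')+d(L')
\]
in general, and
\[
\dim Y\geq2\dim U^++1+2N(L')+d(L')
\]
in the open-ended case. These are the asserted bounds.
\end{proof}

\section{Some consequences}\label{sec:cons}

In \cite[Section~3.1]{BST}, the image of a non-singular word of length $l$ is shown to have diameter at least $n/(l(1+2l)^{\lfloor l/2\rfloor})-1$ in the projective rank metric. Over an algebraically closed field we can now determine it exactly.

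\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the set $w(\SL_n(K)^r)$ has the largest possible diameter $n-1$ in the projective rank metric.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the word $w(1,\dots,1)^{-1}w$ takes a value with $n$ distinct eigenvalues. Such a value has projective rank $n-1$.
\end{proof}

Next we count conjugacy classes over finite fields, in the way Larsen \cite{La} applied Borel's theorem. The estimate is uniform in the constants.

\begin{corollary}
Let $l\geq1$ and $n\geq n_0(l)$. There is $\delta>0$ such that, for every prime power $q$, every $w\in\SL_n(q)\ast\F_r$ of length at most $l$ with root-free content takes values in at least $\delta q^{n-1}$ conjugacy classes of $\SL_n(q)$.
\end{corollary}

\begin{proof}
We may assume $r\leq l$. Put $D=r(n^2-1)$. The maps $\pi\circ w$ belong to finitely many algebraic families over $\Z$, so all constants below depend only on $l$ and $n$. By Theorem~\ref{thm:main}, each of these maps is dominant. The points at which the fiber has dimension larger than $D-n+1$ thus form a proper closed subset, which has $O(q^{D-1})$ rational points. Each fiber contains $O(q^{D-n+1})$ of the remaining rational points. Since $|\SL_n(q)^r|$ is at least a constant times $q^D$, the claim follows for large $q$. We decrease $\delta$ to cover the remaining $q$.
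\end{proof}

Finally, we obtain a statement of Waring type, with no restriction on the lengths or on the constants.

\begin{corollary}
Let $G$ be simply connected of type $A_1$, $D_{2m}$, $E_7$ or $E_8$ over $K$, and let $w_1,\dots,w_4\in G\ast\F_r$ be non-singular. Then
\[
G=w_1(G^r)\,w_2(G^r)\,w_3(G^r)\,w_4(G^r).
\]
\end{corollary}

\begin{proof}
Written in disjoint sets of variables, $w_1w_2$ and $w_3w_4$ are open-ended. By Theorem~\ref{thm:all}, their images contain dense open subsets of $G$. The product of two such subsets is $G$.
\end{proof}

\end{document}
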